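\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\Lk}{\mathrm{Link}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\begin{document}

\title[Periodic orbits with prescribed torsion]{Existence of periodic orbits with prescribed torsion for surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torsions of the invariant measures of a compactly supported $C^1$-diffeomorphism of the disc form a compact interval. We prove that, if the diffeomorphism preserves the area, every rational number in the interior of this interval is the torsion of a periodic orbit. Without area preservation, the interval is still determined by the rotation numbers around the periodic points. We also find periodic orbits of positive and of negative torsion for torus diffeomorphisms whose rotation set has non-empty interior. This answers a question of B\'eguin and Rezig Boubaker.
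\end{abstract}

\maketitle

\section{Introduction}

When a real number is attached to the orbits of a dynamical system, one wants to know how much of its range is seen by the periodic orbits. For the rotation number of an area-preserving homeomorphism of the compact annulus, the answer is Franks's version of the Poincar\'e--Birkhoff theorem \cite{Fr}: every rational number between two rotation numbers is the rotation number of a periodic orbit. This paper proves the corresponding statement for the torsion.

Let $f$ be a $C^1$-diffeomorphism of the open unit disc $\DD^2$ with compact support, and let $(f_t)$ be a compactly supported isotopy from the identity to $f$. The \emph{torsion} of the orbit of $x$ is the asymptotic angular speed of the vector $df_t(x)\xi$. The torsion of an invariant probability measure is the integral of this function. The torsions of all these measures form a compact interval $\cT(f)$ containing $0$, which we call the \emph{torsion set} of $f$.

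This invariant goes back to Ruelle \cite{Ru}; see also Gambaudo and Ghys \cite{GG}. B\'eguin and Rezig Boubaker \cite{BB} found an orbit of non-zero torsion for every compactly supported area-preserving diffeomorphism of the disc other than the identity, and for every torus diffeomorphism whose rotation set has non-empty interior. They asked whether the orbit can be chosen periodic. Florio \cite{Fl} sharpened their main tool by showing that each finite-time linking number is a finite-time torsion. Florio and Le Calvez \cite{FL} found sets of positive area with non-zero torsion for twist maps. None of these arguments produces periodic orbits. Closer to our question, Yan \cite{Ya} constructed maximal isotopies whose fixed points have torsion in $[-1,1]$. For the mean action, a related invariant, Hutchings asked whether the values on periodic orbits are dense in an interval. Alizadeh, Cristofaro-Gardiner, Pirnapasov and Shelukhin \cite{ACPS} recently proved that, except for pseudo-rotations and periodic maps, their closure contains an interval.

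For the torsion, we identify the closure exactly.

\begin{thm}\label{thm1}
Let $f$ be an area-preserving $C^1$-diffeomorphism of $\DD^2$ with compact support. Every rational number in the interior of $\cT(f)$ is the torsion of a periodic orbit. In particular, the torsions of the periodic orbits are dense in $\cT(f)$, and they take infinitely many values unless $f$ is the identity.
\end{thm}

The main point is that no part of $\cT(f)$ is hidden from the periodic orbits. This has a version without area preservation. Let $\cR(f)$ be the set of rotation numbers of ergodic measures around periodic points, together with the torsions of the periodic points (definition~\ref{d.R}).

\begin{thm}\label{thm2}
For every $C^1$-diffeomorphism $f$ of $\DD^2$ with compact support,
$$\cT(f)=[\inf\cR(f),\ \sup\cR(f)].$$
\end{thm}

The easier part of our argument also settles the question of \cite{BB} on the torus, where torsion refers to the canonical trivialization.

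\begin{thm}\label{thm3}
Let $f$ be a $C^1$-diffeomorphism of $\TT^2$ isotopic to the identity, and let $v$ be a rational point in the interior of the rotation set of a lift of $f$. Among the periodic orbits with rotation vector $v$, there is one of positive torsion and one of negative torsion.
\end{thm}

To prove theorem~\ref{thm2}, we follow finitely many typical orbits at once and study the braid they draw, in the spirit of \cite{GG}. If one orbit usually has a close neighbour, its torsion can be read on the braid. The braid obeys a trichotomy of Nielsen--Thurston type. In the pseudo-Anosov case, we close it by a small perturbation, and show that certain fixed points forced by the closed braid avoid the support of the perturbation. The remaining cases lead to Brouwer theory.

\subsection*{Comments and questions}
\begin{enumerate}
\item Theorem~\ref{thm1} is optimal, except possibly at the endpoints. For $f(r,\theta)=(r,\theta+w(r))$, with $w$ vanishing near $0$ and $1$, the torsion set is the range of $w$, and the torsions of the periodic orbits are exactly the rational values of $w$. We do not know whether a rational endpoint is always attained by a periodic orbit.
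\item Area preservation cannot be dropped from theorem~\ref{thm1}. Take $f(r,\theta)=(u(r),\theta+w(r))$, where the fixed set of $u$ is $\{0,\frac12\}\cup[\frac34,1)$, the function $w$ vanishes near $0$ and on $[\frac34,1)$, and $w(\frac12)$ is irrational. All periodic orbits have zero torsion, but the invariant circle does not.
\item By theorem~\ref{thm1}, the torsion of any invariant measure, for instance the Ruelle invariant, is a limit of torsions of periodic orbits. No hyperbolicity is assumed, and the periodic orbits need not approach the support of the measure.
\item We do not prove an analogue of theorem~\ref{thm2} on the torus. Nor do we know whether each irrational number in $\cT(f)$ is the torsion of an orbit.
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{s.def} contains the definitions. Section~\ref{s.fixed} shows that a linking number of fixed points is the torsion of a fixed point. Sections~\ref{s.conf} and~\ref{s.exp} study the braids of typical orbits. Theorems~\ref{thm1} and~\ref{thm2} are proved in section~\ref{s.proof}, and theorem~\ref{thm3} in section~\ref{s.torus}.

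\subsection*{Conventions and notations}
Angles are measured in full turns. Maps of $\DD^2$ are extended by the identity to $\RR^2$ and to $\Sp=\RR^2\cup\{\infty\}$. For $P\subset\RR^2$ we write $\bar P=P\cup\{\infty\}$.

\section{The torsion set and rotation around periodic points}\label{s.def}

Extend the isotopy by $f_{t+1}=f_t\circ f$. For $x\ne y$, let $n\,\Lk_n(x,y)$ be the variation of the argument of $f_t(y)-f_t(x)$ for $t\in[0,n]$. Let $n\,\Tor_n(x,\xi)$ be that of $df_t(x)\xi$. The limits as $n\to\infty$, when they exist, are denoted $\Lk(x,y)$ and $\Tor(x)$. We use four elementary facts.

\begin{enumerate}
\item[(F1)] The paths $t\mapsto (f_t(y)-f_t(x))/\|y-x\|$, $t\in[0,1]$, are equicontinuous and bounded away from $0$. So $|\Lk_n|$ and $|\Tor_n|$ are bounded by a constant $C_0$.
\item[(F2)] For fixed $n$, $\Lk_n(x,y)-\Tor_n(x,y-x)$ tends uniformly to $0$ with $\|y-x\|$.
\item[(F3)] The quantity $n\,\Tor_n(x,\xi)$ varies by less than $\frac12$ when $\xi$ varies.
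\item[(F4)] Using another isotopy from the identity to $f$, through homeomorphisms of the plane, adds an integer constant to the function $\Lk_1$.
\end{enumerate}

The torsion of an invariant measure is the integral of the continuous function $\Tor_1$ against any invariant lift of it to the unit tangent bundle \cite[section 2]{BB}. Hence $\cT(f)$ is a compact interval, and its endpoints are torsions of ergodic measures.

\begin{defi}\label{d.R}
Let $z$ be a fixed point of $f^q$ and $\nu$ an ergodic probability measure of $f^q$. Set $\Lk(z,\nu)=\int\Lk_q(z,x)\,d\nu(x)$ if $\nu\neq\delta_z$, and $\Lk(z,\delta_z)=\Tor(z)$. The set of these numbers, for all $q,z,\nu$, is $\cR(f)$.
\end{defi}

The set $\cR(f)$ contains the linking numbers of all pairs of periodic points, and $\cR(f^j)\subset j\,\cR(f)$. By \cite[theorem 1.1]{Fl}, each $\Lk_n(x,y)$ is a value of $\Tor_n$ on the segment $[x,y]$. By \cite[lemma 2.3]{BB}, a limit of values of $\Tor_n$, as $n\to\infty$, is the torsion of an invariant measure. Therefore
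\begin{equation}\label{e.easy}
\cR(f)\subset\cT(f).
\end{equation}

\section{Linking and torsion of fixed points}\label{s.fixed}

The next proposition is a periodic counterpart of Florio's theorem. Its proof is related to Yan's use of maximal isotopies \cite{Ya}.

\begin{pro}\label{p.fixed}
Let $(g_t)_{t\in[0,1]}$ be an isotopy of $C^1$-diffeomorphisms of $\RR^2$ from the identity to $g$, with $\sup_t\|g_t-\mathrm{Id}\|_\infty<\infty$. If two fixed points $a,b$ of $g$ have linking number $p\neq0$, then $g$ has a fixed point of torsion $p$.
\end{pro}

\begin{proof}
Suppose not. Then $\Tor_1(z,\xi)\ne p$ for every fixed point $z$ and every $\xi$: equality would make the direction of $\xi$ invariant, and $z$ would have torsion $p$.

Consider the finite sets $Y\supset\{a,b\}$ of fixed points such that $g$ is isotopic to the identity relative to $Y$. The pair $\{a,b\}$ is one of them. By (F4), any two points of such a set have linking number $p$. Since $\Lk_1(a,w)\to0$ as $w\to\infty$, these sets lie in a fixed compact set. By (F2) and the previous paragraph, their points are uniformly separated. So there is a maximal one. Call it $Y$, and let $J$ be an isotopy from the identity to $g$ fixing $Y$.

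Give $\RR^2\setminus Y$ its complete hyperbolic metric, and let $\wt g$ be the lift of $g$ to the universal cover obtained by lifting $J$. It commutes with the deck transformations. It has no fixed point, since a fixed point with contractible trajectory could be added to $Y$. The unit vector pointing from $\wt w$ to $\wt g(\wt w)$ thus descends to a continuous vector field on $\RR^2\setminus Y$.

For $y\in Y$, the $J$-trajectory of $w$ turns around $y$ by $\Lk_1(y,w)-p$. This is bounded away from $0$ for $w$ near $y$, and it tends to $-p\neq0$ as $w\to\infty$. So, near each point of $\bar Y$, the vector field is never orthogonal to the horocycles, and its index there is $1$. The Poincar\'e--Hopf formula gives $\#\bar Y=2$, whereas $\#\bar Y\ge3$.
\end{proof}

\section{Configurations of orbits}\label{s.conf}

\begin{defi}
A \emph{configuration} is an invertible ergodic probability-preserving system $(\Omega,\sigma)$, together with a measurable map $P$ from $\Omega$ to the ordered $k$-tuples of distinct points of $\RR^2$, $k\ge2$, such that $P(\sigma\omega)=f(P(\omega))$.
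\end{defi}

Statements about $\omega$ are meant almost everywhere. We also view $P$ as a set, and write $a\in P$ for one of its coordinates. For $a\ne b$ in $P$, the number $\Lk(a,b)$ does not depend on $\omega$.

\subsection{Braids and return times}
Prescribe, for each $i<j$, one of the four open coordinate half-planes to contain $p_j-p_i$. This covers the space of tuples $(p_1,\dots,p_k)$ by finitely many convex open sets. Fix a base tuple $P_*$ and a path from $P_*$ to each of these sets. Joining $P$ to $P_*$ through the first set containing $P$ identifies $(\Sp,\bar P)$ with $(\Sp,\bar P_*)$ up to isotopy. We call this identification the \emph{standard coordinates}.

In this way the path $f_t(P(\omega))$, $t\in[0,n]$, closes up to a pure braid $\beta_n(\omega)$, and $(\beta_n)$ is a cocycle over $\sigma$. By (F1), the path for $n=1$ splits into a bounded number of pieces, each lying in one convex set. So \emph{$\beta_1$ takes finitely many values}, in a set depending only on $(f_t)$ and $k$. The quotient of the pure braid group by the full twist is the pure mapping class group $\Gamma$ of $S=\Sp\setminus\bar P_*$.

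Take countably many measurable functions on $\Omega$ with values in separable metric spaces. By Poincar\'e recurrence, there is a sequence of \emph{return times} $n\to\infty$ along which their values at $\sigma^n\omega$ converge to their values at $\omega$. We always include among them $P$ and the index of its convex set. Let $B$ be a union of small disjoint round discs $B_a$ centred at the points $a\in P(\omega)$. For large return times, there is a diffeomorphism $h_n$ supported in $B$, $C^1$-close to the identity, which sends $P(\sigma^n\omega)$ to $P(\omega)$. The map
$$g_n=h_n\circ f^n,$$
with its natural isotopy, fixes $P(\omega)$ pointwise. Its braid is conjugate to $\beta_n(\omega)$.

\subsection{Self-linking}
Let $g$ be a homeomorphism of the plane, with an isotopy $(g_t)$ from the identity. We write $L_g(x,y)\in\ZZ$ for the linking number of two distinct fixed points. Thus $L_{g_n}(a,b)=n\,\Lk(a,b)+o(n)$ for $a\ne b$.

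Suppose that $g$ fixes $P$ pointwise, and let $a\in P$. The universal cover of $\RR^2\setminus P$ is a hyperbolic plane. Its points at infinity lying over $\bar P$ are called \emph{cusps}. Choose a cusp $\wt a$ over $a$, a lift $\arg$ of the argument of $w-a$, and the generator $T$ of the stabilizer of $\wt a$ with $\arg\circ T=\arg+1$. Exactly one lift of $g$ fixes $\wt a$ and increases $\arg(\wt w)$ by the variation of the argument of $g_t(w)-g_t(a)$. We call it the \emph{distinguished lift}. It acts on the circle at infinity minus $\wt a$, which is a line, and commutes with $T$.

Let $L_g(a,a)$ be its translation number, with $T$ as unit. This is the fractional Dehn twist coefficient at $a$. It is a conjugacy-invariant quasimorphism of the pure braid group. A full twist adds $1$ to every $L_g(a,b)$, including the case $a=b$.

\begin{lem}\label{l.near}
Along return times, $\frac1nL_{g_n}(a,a)$ converges to a constant $\Lk_P(a,a)$. For every $\varepsilon>0$ there are $r,\eta>0$, independent of the configuration and of $k$, with the following property. If, with probability at least $1-\eta$, another point of $P$ lies within distance $r$ of $a$, then $\Lk_P(a,a)$ is within $\varepsilon$ of the torsion of the law of $a$.
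\end{lem}

\begin{proof}
Consider the lifts, starting at $\wt a$, of the half-lines from $a$ that miss the other points of $P$. They are indexed by their constant value $s$ of $\arg$, and their endpoints depend monotonically on $s$. For a point at infinity $\zeta\ne\wt a$, let $A(\zeta)$ be the supremum of the $s$ whose endpoint is $\le\zeta$. Then $A$ is non-decreasing and $A\circ T=A+1$. If $\arg$ stays in $[s,s']$ along a path from $\wt a$ to $\zeta$, then $A(\zeta)\in[s,s'+1]$.

Define the distinguished lift $\wt f^n$, from the cover for $P(\omega)$ to the cover for $P(\sigma^n\omega)$, as above. The quantity $\delta_n(\omega)=A(\wt f^n\zeta)-A(\zeta)$ depends on $\zeta$ by at most $1$, so it is an additive cocycle up to a bounded error. Taking for $\zeta$ the end of a half-line gives $|\delta_n|\le C_0n+O(1)$. Here and below, $O(1)$ is an absolute constant. Hence $\delta_n/n$ converges to a constant $\Lk_P(a,a)$, which equals $\frac1N\int\delta_N+O(1/N)$ for each $N$. At return times, $L_{g_n}(a,a)=\delta_n+O(1)$.

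Fix $N$, and take $r$ small as allowed by (F2). If the point $b\in P$ nearest to $a$ is within distance $r$, take for $\zeta$ the end of the lifted segment $[a,b]$. This gives $\delta_N=N\,\Tor_N(a,b-a)+O(1)$. Integrating and using (F3), we see that $\Lk_P(a,a)$ differs from the torsion of the law of $a$ by at most $O(1/N)+2C_0\eta$.
\end{proof}

For $a\neq b$ we set $\Lk_P(a,b)=\Lk(a,b)$.

\subsection{A trichotomy}
An \emph{invariant curve} is a measurable family $c(\omega)$ of isotopy classes of essential non-peripheral simple closed curves in $\Sp\setminus\bar P(\omega)$, with $f(c(\omega))=c(\sigma\omega)$. A configuration is
\begin{itemize}
\item[--] \emph{slow} if the word length of $\beta_n(\omega)$ in $\Gamma$ is $o(n)$;
\item[--] \emph{reducible} if it has an invariant curve;
\item[--] \emph{expanding} if $\beta_n(\omega)$ moves a vertex of the curve graph of $S$ at positive linear speed.
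\end{itemize}
Both speeds exist and are constant by Kingman's theorem. Classifications of a similar kind appear in Kida \cite{Ki} and Karlsson \cite{Ka}.

\begin{pro}\label{p.tri}
Every configuration is slow, reducible or expanding.
\end{pro}

\begin{proof}
If $k=2$, then $\Gamma$ is trivial. Let $k\ge3$, fix a marking $M_0$ of $S$, and set $M_n=\beta_n(\omega)^{-1}M_0$. We use the subsurface projection distances $d_Y$ of Masur and Minsky, annuli included. They satisfy the triangle inequality, and there is a constant $K$ with the following properties.
\begin{enumerate}
\item[(i)] $d_Y(M_j,M_{j+1})\le K$ and $d_Y(M_j,M_j)\le K$.
\item[(ii)] If $Y,Z$ \emph{overlap}, that is, are neither disjoint nor nested, then every marking $M$ satisfies $\min(d_Y(M,\partial Z),d_Z(M,\partial Y))\le K$ \cite[theorem 4.3]{Be}.
\item[(iii)] Write $D_Y=d_Y(M_0,M_n)$. The domains of a hierarchy from $M_0$ to $M_n$ form a finite family containing $S$ and every $Y$ with $D_Y>K$. The word length of $\beta_n$ is at most $K\sum_Y(D_Y+1)$, the sum being over this family. Each proper domain is subordinate to a domain $Z$ of larger complexity, and at most $K(D_Z+1)$ domains are directly subordinate to $Z$ \cite[sections 4 and 6]{MM2}.
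\end{enumerate}
Pairwise non-overlapping subsurfaces have disjoint boundaries, so their number is bounded by some $N_0$.

Assume that the configuration is neither slow nor expanding, and fix a typical $\omega$. Consider the largest complexity whose contribution to the sum in (iii) is not $o(n)$. It is not that of $S$. By (iii), the number of domains of this complexity is $o(n)$. So there is $\delta>0$ such that, for every $R$ and for infinitely many $n$,
$$\sum_{Y\ne S,\ D_Y\ge R}D_Y\ \ge\ \delta n .$$

Take $R$ large, such an $n$, and a term $Y$ of this sum. Let $\lambda(j)=d_Y(M_0,M_j)$. Let $e$ be the first time with $\lambda(e)\ge D_Y-3K$, and $s$ the last earlier time with $\lambda(s)\le3K$. Set $J_Y=(s,e)$. For $j\in J_Y$, both $d_Y(M_0,M_j)$ and $d_Y(M_j,M_n)$ exceed $3K$.

If $Y,Z$ overlap, then $J_Y$ and $J_Z$ contain no common integer $j$. Indeed, by (ii) we could assume $d_Y(M_j,\partial Z)\le K$. Then $M_0$ and $M_n$ would both be farther than $K$ from $\partial Z$ for $d_Y$, and (ii) would give $D_Z\le2K$. So each time belongs to at most $N_0$ intervals. The subsurfaces with $\#J_Y\le2N_0D_Y/\delta$ therefore contribute at least $\delta n/2$ to the sum.

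Fix a rational number $0<\delta'\le\delta/(16N_0)$, and consider one of these subsurfaces. On $[s,e]$, the function $\lambda(j)-\delta'j$ gains at least $D_Y/4$, by steps of at most $K$. Hence (Pliss's lemma) at least $D_Y/(4K)$ times $j\in[s,e)$ satisfy
$$d_Y(M_j,M_{j+t})\ge\lambda(j+t)-\lambda(j)\ge\delta't\qquad\text{for }0\le t\le e-j.$$
Let $E_m\subset\Omega$ be the event that some $Y\neq S$ satisfies $d_Y(M_0,M_t)\ge\delta't$ for all $t\le m$. Taking $R$ large with respect to $m$, we see that the orbit of $\omega$ visits $E_m$ with upper frequency at least $\delta/(16KN_0)$. This bound does not depend on $m$, so $\bigcap_mE_m$ has positive measure.

For given $t$, only finitely many $Y$ satisfy $d_Y(M_0,M_t)>K$. So, on $\bigcap_mE_m$, some $Y\ne S$ satisfies $d_Y(M_0,M_t)\to\infty$. The set of all such $Y$ is equivariant, hence almost surely non-empty. By (ii), no two of them overlap, so their boundaries form an invariant multicurve. Its components enclose different subsets of $P$, and the braids are pure. Thus each component is an invariant curve.
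\end{proof}

\subsection{Pieces}
Choose a maximal family of pairwise disjoint invariant curves. It cuts the plane into \emph{pieces}. Each piece $Y$ is obtained from its \emph{outer disc} (possibly the whole plane) by removing at least two \emph{holes}. A hole is a point of $P$, or a disc bounded by a curve of the family. Keeping one point of $P$ in each hole gives a configuration $P_Y$.

\begin{lem}\label{l.pieces}
\begin{enumerate}
\item $P_Y$ is slow or expanding.
\item If $a,b$ lie in different holes of $Y$, then $\Lk(a,b)$ depends only on these holes. If $a$ is itself a hole of $Y$, then $\Lk_P(a,a)=\Lk_{P_Y}(a,a)$.
\item If $P_Y$ is slow, all the numbers $\Lk_{P_Y}(a,b)$, with $a=b$ allowed, are equal.
\end{enumerate}
\end{lem}

\begin{proof}
An invariant curve of $P_Y$ would give one inside $Y$, against maximality. So (1) follows from proposition~\ref{p.tri}.

For (2), take return times at which $g_n$ preserves the curves of the family up to isotopy. The linking number of two strands then depends only on their holes. Moreover, the universal cover of $Y$ embeds in the covers for both $P$ and $P_Y$. Its points at infinity form an invariant set on which both translation numbers can be computed.

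For (3), the difference of two of the functions $L_g(a,b)$ descends to a quasimorphism of $\Gamma$. It is thus bounded by a constant times the word length.
\end{proof}

\section{Expanding configurations}\label{s.exp}

The goal of this section is the following closing statement.

\begin{pro}\label{p.exp}
Let $P$ be an expanding configuration and $a,b\in P$, with $a=b$ allowed. Then $\Lk_P(a,b)$ is a limit of linking numbers of pairs of periodic points of $f$.
\end{pro}

We first build a model. A \emph{flat structure} on $(\Sp,\bar P)$ is given by a quadratic differential whose poles are simple and lie in $\bar P$. All points of $\bar P$ are counted as singular. A \emph{prong} is a half-leaf starting at a singular point.

\begin{lem}\label{l.model}
After passing to an ergodic extension of $\Omega$, there are measurable families of flat structures $q_\omega$ on $(\Sp,\bar P(\omega))$ and of homeomorphisms $\phi_\omega$ such that:
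\begin{enumerate}
\item $\phi_\omega$ is isotopic to $f$ relative to $\bar P(\omega)$. It is affine from $q_\omega$ to $q_{\sigma\omega}$, with derivative $\pm\mathrm{diag}(e^{u(\omega)},e^{-v(\omega)})$, where $u,v$ are bounded and have the same positive mean.
\item Each homotopy class of paths between points of $\bar P$, given in standard coordinates, has transverse measures bounded independently of $\omega$.
\item There is no horizontal or vertical saddle connection. So all horizontal and vertical prongs are dense.
\end{enumerate}
\end{lem}

\begin{proof}
The curve graph is hyperbolic \cite{MM1}. For a vertex $o$, the sequence $o_n=\beta_n(\omega)^{-1}o$, $n\in\ZZ$, has bounded steps and escapes at a speed $s>0$ in both directions. So it converges to boundary points $\xi^\pm(\omega)$, and the Gromov product of $o_{\pm n}$ and $\xi^\pm$ is $sn-o(n)$. If $\xi^+=\xi^-$, then $d(o_{-n},o_n)=o(n)$. This is impossible, because $d(o_{-n},o_n)$ has the same law as $d(o_0,o_{2n})$.

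By Klarreich's theorem \cite{Kl}, $\xi^\pm(\omega)$ are two distinct minimal filling foliations. They depend equivariantly on $\omega$. Normalize their transverse measures so that the edges of a fixed triangulation of $(\Sp,\bar P_*)$ have total measure $1$. This gives (2). The normalized pairs of measures form a compact set, so the corresponding extension of $\Omega$ has an ergodic invariant measure over the given one.

Two transverse measured foliations are the horizontal and vertical foliations of a unique flat structure \cite{GM}. This defines $q_\omega$ and $\phi_\omega$. The functions $u,v$ are bounded because $\beta_1$ takes finitely many values. Since $u-v$ is the coboundary of the logarithm of the area, $u$ and $v$ have the same mean.

If this mean were $0$, then along return times $\beta_n$ would move a point of Teichm\"uller space by $o(n)$. The projection to the curve graph is coarsely Lipschitz \cite{MM1}, so this contradicts $s>0$. Exchanging the two directions if necessary, the mean is positive.

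Finally, $\phi_\omega$ multiplies the least length of a horizontal saddle connection by $e^{u}$. Recurrence therefore excludes such connections. The vertical case is the same.
\end{proof}

Let $X_\omega$ be the universal cover of $\Sp\setminus\bar P(\omega)$ with its cusps added. For two points of $X_\omega$, let $d^h$ and $d^v$ be the least horizontal and vertical variations of a path joining them. The flat geodesic realizes both, so $d^h+d^v$ is at least the flat distance. Lifts of $\phi_\omega$ multiply $d^h$ by $e^u$ and $d^v$ by $e^{-v}$. Corresponding lifts of $f$ and $\phi_\omega$ agree on cusps.

For $w\notin\bar P$, consider the Euclidean half-line going up from $w$ to $\infty$, pushed slightly to the right of any point of $P$ that it meets. Let $c(\wt w)$ be the cusp at the end of its lift from $\wt w$.

\begin{lem}\label{l.bounded}
There is a constant $C$, independent of $\omega$ and $w$, which bounds $d^h$ and $d^v$ between the following pairs of cusps:
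\begin{enumerate}
\item $c(\wt f\wt w)$ and $\wt f(c(\wt w))$, and likewise with $h_n$ in place of $f$;
\item $c(\wt w)$ and $\wt a$, if $w$ lies in a round disc centred at $a\in P$ containing no other point of $P$, and $\wt a$ is the end of the lifted segment from $w$ to $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the standard coordinates of $P\cup\{w\}$. The half-line and the segment fall into finitely many isotopy classes, because their class is constant on each part of a finite semi-algebraic partition. The braid drawn by $P\cup\{w\}$ under $f$ or $h_n$ also takes finitely many values, by (F1). After forgetting $w$, these coordinates differ from those of $P$ by one of finitely many braids. So the paths joining the two cusps fall into finitely many classes, and lemma~\ref{l.model}(2) applies.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p.exp}]
Let $u_j,v_j$ be the Birkhoff sums of $u,v$. Triangulate each $q_\omega$ measurably by saddle connections, using all singular points as vertices. In standard coordinates, $q_\omega$ is then described by countable combinatorial data and by the edge vectors. Fix a typical $\omega$. Choose return times $n$ for these data and for the sequence $(e^{-v_j(\sigma^{-j}\omega)})_{j\ge0}\in\ell^1$. Then there are numbers $\varepsilon_N\to0$ such that, for all these $n$,
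$$C\sum_{j\ge N}e^{-u_j(\omega)}\le\varepsilon_N,\qquad C\sum_{j\ge N}e^{-v_j(\sigma^{n-j}\omega)}\le\varepsilon_N .$$

There are also homeomorphisms $\iota_n$ from $q_{\sigma^n\omega}$ to $q_\omega$, affine on each triangle and isotopic to $h_n$ relative to the marked points, whose derivatives tend to $\pm\mathrm{Id}$. Let $\phi^n=\phi_{\sigma^{n-1}\omega}\circ\dots\circ\phi_\omega$ and
$$\psi_n=\iota_n\circ\phi^n .$$
This map is isotopic to $g_n$ relative to $\bar P(\omega)$, and we compute its linking numbers through this isotopy.

For large $n$, a lift $\wt\iota$ of $\iota_n$ changes each of $d^h(x,x')$ and $d^v(x,x')$ by at most one tenth of their sum. It follows that
\begin{equation}\label{e.cone}
d^h(x,x')+d^v(\wt\iota x,\wt\iota x')\le2\big(d^h(\wt\iota x,\wt\iota x')+d^v(x,x')\big).
\end{equation}
Suppose that a lift $\wt\iota\circ\Phi$ of $\psi_n$ fixes two points, where $\Phi$ lifts $\phi^n$. Applying \eqref{e.cone} to their images under $\Phi$ gives $e^{u_n}d^h+d^v\le2(d^h+e^{-v_n}d^v)$. Hence, for large $n$, \emph{each lift of $\psi_n$ has at most one fixed point in $X_\omega$, cusps included}.

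\begin{claim}\label{c.model}
Along a subsequence, $\psi_n$ has fixed points $y_n,y'_n$ of index $\pm1$, which converge to two distinct points outside $\bar P(\omega)$, such that
$$L_{\psi_n}(y_n,y_n')=L_{g_n}(a,b)+O(1).$$
\end{claim}

\begin{proof}
Choose a vertical prong $\mathfrak v$ at $a$ and an adjacent horizontal prong $\mathfrak h$. Along a subsequence, the rays $\psi_n(\mathfrak h)$ converge, uniformly on bounded intervals of the arc length of $\phi^n(\mathfrak h)$, to a horizontal prong $\mathfrak h'$ at $a$. Let $H$ be a point where $\mathfrak h'$ crosses $\mathfrak v$, at distance $\ell$ from $a$ along $\mathfrak h'$ and $t_0$ along $\mathfrak v$.

Use flat coordinates $(s,t)$ along $\mathfrak v$, with $s>0$ on the side of $\mathfrak h$. For a small fixed $\delta$, on the rectangle $|e^{u_n}s-\ell|\le\delta$, $|t-t_0|\le\delta$, we have
$$\psi_n(s,t)=\big(\pm(e^{u_n}s-\ell),\,t_0\big)+o(1).$$
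So $\psi_n$ has total index $\pm1$ in this rectangle. By uniqueness for lifts, it has exactly one fixed point $y_n$ there, and $y_n\to H$. Let $\kappa_n$ be the straight segment from $a$ to $y_n$ in these coordinates. The loop formed by $\psi_n(\kappa_n)$ and $\kappa_n$ converges to the loop $\gamma$ which follows $\mathfrak h'$ from $a$ to $H$ and returns along $\mathfrak v$.

Construct $y'_n$, $H'$ and $\gamma'$ at $b$ in the same way. If $b\neq a$, then $H\notin\gamma'$ and $b\notin\gamma$, by lemma~\ref{l.model}(3). If $b=a$, use the same prongs, and choose $H$ beyond $H'$ on both of them. Again $H\notin\gamma'$.

Let $x,x',x''$ be fixed points of $\psi_n$, and let $\kappa$ be a path from $x$ to $x'$ avoiding $x''$. Then $L_{\psi_n}(x',x'')-L_{\psi_n}(x,x'')$ is the winding number around $x''$ of the loop formed by $\psi_n(\kappa)$ and $\kappa$. Hence $L_{\psi_n}(y_n,y'_n)-L_{\psi_n}(y_n,b)$ is bounded. If $b\neq a$, so is $L_{\psi_n}(y_n,b)-L_{\psi_n}(a,b)$, and we are done.

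It remains to compare $L_{\psi_n}(y_n,a)$ with $L_{\psi_n}(a,a)$. Fix lifts at $\wt a$ of the adjacent prongs $\mathfrak v,\mathfrak h$, and a lift $\wt{\mathfrak h}'$ of $\mathfrak h'$. Let $\wt\psi$ be the distinguished lift. The ray $\wt\psi(\wt{\mathfrak h})$ starts along $T^m\wt{\mathfrak h}'$ for some integer $m=m_n$. The image of the lift of $\kappa_n$ stays close to the initial segment of length $\ell$ of that prong, so $L_{\psi_n}(y_n,a)=m+O(1)$.

On the other hand, $d^h(\wt a,\cdot)$ is positive along $\wt\psi(\wt{\mathfrak h})$, by the distortion bound for $\wt\iota$. So this ray meets no vertical prong from $\wt a$. Its endpoint at infinity is thus within one turn of that of $T^m\wt{\mathfrak h}'$. Hence $L_{\psi_n}(a,a)=m+O(1)$ as well.
\end{proof}

\begin{claim}\label{c.nielsen}
The map $g_n$ has distinct fixed points $z_n,z'_n$, in the Nielsen classes of $y_n,y'_n$ relative to $\bar P(\omega)$, with $L_{g_n}(z_n,z'_n)=L_{\psi_n}(y_n,y'_n)$.
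\end{claim}

\begin{proof}
The lift of $\psi_n$ which fixes a lift $\wt y$ of $y_n$ fixes no other point, and in particular no cusp. So the Nielsen class of $y_n$ has index $\pm1$, and it stays away from the punctures during any isotopy relative to $\bar P(\omega)$. The corresponding lift of $g_n$ therefore has a fixed point $\wt z$. Let $z_n$ be its projection.

Drag $y_n$ to $z_n$ along the projection of a path from $\wt y$ to $\wt z$, by an isotopy relative to $\bar P(\omega)$. Conjugate $\psi_n$ by the final map of this isotopy. By the Birman exact sequence, the conjugate is isotopic to $g_n$ relative to $\bar P(\omega)\cup\{z_n\}$. The image of $y_n'$ is still alone in its Nielsen class, and its lift still fixes no cusp. The same argument, with this extra puncture, gives $z'_n$. Corresponding classes have the same linking number with $z_n$.
\end{proof}

The points $H,H'$ do not depend on the size of $B$. We can therefore choose $B$ last. The estimates below are those of Handel's global shadowing \cite{Ha}.

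\begin{claim}\label{c.avoid}
If $B$ is small enough, then $z_n,z'_n\notin B$ for large $n$.
\end{claim}

\begin{proof}
We treat $z_n$; the proof for $z'_n$ is identical. Choose lifts $\wt\phi^j$ of $\phi^j$ and the corresponding lifts $\wt f^j$. Set $\Phi=\wt\phi^n$, and choose $\wt\iota$ so that $\wt\iota\Phi\wt y=\wt y$. Let $c_j=c(\wt f^j\wt z)$, and let $c_j^0$ and $c_j^n$ be the images of this cusp at times $0$ and $n$ under the lifted model maps. Summing the bounds of lemma~\ref{l.bounded}(1) gives, for $0\le N\le n$,
\begin{equation}\label{e.tel}
d^h(c_N^0,c_n^0)\le\varepsilon_N,\qquad d^v(c_{n-N}^n,c_0^n)\le\varepsilon_N .
\end{equation}
Since $\wt z$ is fixed by the lift of $g_n$, the same lemma bounds $d^h$ and $d^v$ between $\wt\iota c_n$ and $c_0$ by $C$.

Put $D=d^h(c_n,\Phi\wt y)$ and $D'=d^v(c_0,\wt y)$. By \eqref{e.tel} with $N=0$,
$$d^h(c_0,\wt y)\le\varepsilon_0+e^{-u_n}D,\qquad d^v(c_n,\Phi\wt y)\le\varepsilon_0+e^{-v_n}D' .$$
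Applying \eqref{e.cone} to $c_n$ and $\Phi\wt y$ gives
$$D+D'-C\le2\,(C+2\varepsilon_0+e^{-u_n}D+e^{-v_n}D').$$
So $D$ and $D'$ are bounded. Using \eqref{e.tel} again, we get for fixed $N$
\begin{equation}\label{e.shadow}
d^h(\wt y,c_N^0)\le\varepsilon_N+o(1),\qquad d^v(\Phi\wt y,c^n_{n-N})\le\varepsilon_N+o(1).
\end{equation}

Choose $N$ so that $10\varepsilon_N$ is less than the flat distance from $\{H,H'\}$ to $\bar P(\omega)$. Then choose $B$ so small that, for each $p\in P(\omega)$ and large $n$, the sets $f^N(B_p)$ and $f^{-N}(B_p)$ lie in round discs as in lemma~\ref{l.bounded}(2), centred at $f^N(p)$ and $f^{n-N}(p)$. This is possible because $P(\sigma^{n-N}\omega)\to f^{-N}(P(\omega))$.

Suppose that $z_n\in B_p$. Then $f^n(z_n)\in B_p$ too. Let $\wt p$ and $\wt p'$ be the cusps reached from $\wt z$ and $\wt f^n\wt z$ inside the lifts of $B_p$. They satisfy $\wt\iota\wt p'=\wt p$. Lemma~\ref{l.bounded}(2), applied at times $N$ and $n-N$, gives $d^h(c_N^0,\wt p)\le\varepsilon_N$ and $d^v(c^n_{n-N},\wt p')\le\varepsilon_N$. By \eqref{e.shadow}, both $d^h(\wt y,\wt p)$ and $d^v(\Phi\wt y,\wt p')$ are at most $2\varepsilon_N+o(1)$. By \eqref{e.cone}, $d^v(\wt y,\wt p)\le8\varepsilon_N+o(1)$. So the flat distance from $y_n$ to $p$ is at most $10\varepsilon_N+o(1)$. This is false for large $n$, since $y_n\to H$.
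\end{proof}

The isotopy of $h_n$ is supported in $B$. So $z_n$ and $z'_n$ are fixed points of $f^n$, and
$$\Lk(z_n,z'_n)=\tfrac1nL_{g_n}(z_n,z'_n)=\tfrac1nL_{g_n}(a,b)+O(1/n)\longrightarrow\Lk_P(a,b).\qedhere$$
\end{proof}

\section{Proof of theorems~\ref{thm1} and~\ref{thm2}}\label{s.proof}

An isotopy $J$ of $\Sp$ from the identity to $f$ is \emph{maximal} if no fixed point of $f$ outside $\Fix(J)$ has a trajectory which is contractible in $\Sp\setminus\Fix(J)$. If some isotopy fixes a given finite set, then some maximal isotopy does \cite[corollary 1.3]{BCL}. The next lemma is a known consequence of Le Calvez's work \cite{LC}; we recall the argument.

\begin{lem}\label{l.lecalvez}
Let $J$ be a maximal isotopy fixing $\infty$, and $\mu$ an ergodic measure with $\mu(\Fix(f))=0$. There is $z\in\Fix(J)\setminus\{\infty\}$ around which $\mu$-typical $J$-trajectories turn at non-zero speed.
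\end{lem}

\begin{proof}
By \cite{LC}, there is an oriented foliation of $\Sp\setminus\Fix(J)$ such that each trajectory is homotopic, with fixed endpoints, to a positively transverse path. Take a non-fixed point $x_0$ in the support of $\mu$. Being joined by a positively transverse path is an open condition. So, if $W$ is a small disc around $x_0$, each piece of trajectory from $W$ to $W$, closed up in $W$, is homotopic to a positively transverse loop through $x_0$.

Attach a singular point $z^\pm$ to each end of the leaf of $x_0$. Take it in the limit set if that set contains one. Otherwise the limit set is a closed leaf, and we take it in the disc on the far side of that leaf. The winding number function of a transverse loop is bounded, and it changes in the same direction at each crossing with the leaf of $x_0$. So the loop misses both limit sets, and its winding numbers around $z^+$ and $z^-$ differ by the number of crossings. The speeds around $z^+$ and $z^-$ thus differ by at least $\mu(W)>0$, the speed around $\infty$ being $0$ by convention.
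\end{proof}

\begin{proof}[Proof of theorem~\ref{thm2}]
By \eqref{e.easy} and symmetry, it suffices to rule out an ergodic measure $\mu$ whose torsion exceeds some $\theta\ge\sup\cR(f)$. Such a measure has no atom. Call a pair of points \emph{fast} if its linking number exists and exceeds $\theta$. By proposition~\ref{p.exp}, all the numbers $\Lk_P(a,b)$ of an expanding configuration are at most $\theta$.

\smallskip
\emph{Step 1: there are many fast pairs.}
Suppose that $\Lk_P(a,a)>\theta$ in some configuration. By lemma~\ref{l.pieces}, the piece having $a$ as a hole is slow, so $(a,b)$ is fast for some $b\in P$.

Apply this to the configuration $(x,f(x),\dots,f^k(x))$, where $x$ has law $\mu$. For large $k$, recurrence and lemma~\ref{l.near} give $\Lk_P(x,x)>\theta$. So there is $j\ge1$ such that $(x,f^j(x))$ is almost surely fast. Replace $f$ by $f^j$, $\theta$ by $j\theta$, and $\mu$ by an ergodic component. We may then assume that \emph{$(x,f(x))$ is fast for $\mu$-almost every $x$}.

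Now apply it to the ergodic components of $\mu^{\otimes(k+1)}$. For large $k$, a set of components of positive measure satisfies the hypothesis of lemma~\ref{l.near} at the first coordinate. So \emph{the set $F$ of fast pairs has positive $\mu\otimes\mu$-measure}.

For $z\in\Fix(f)$, write $p(z)=\Lk(z,\mu)\le\theta$. In steps 2 and 3, we fix a non-empty finite set $X\subset\Fix(f)$.

\smallskip
\emph{Step 2: a fast pair has at most one preferred arc.}
Let $(x_1,x_2)$ be a fast pair with $\Lk(x_1,z)=p(z)$ for all $z\in X$. Let $\alpha$ be an isotopy class of arcs from $x_1$ to $x_2$ in $\RR^2\setminus X$. Read $f^n(\alpha)$ in the standard coordinates of $\{f^n(x_1),f^n(x_2)\}\cup X$. Call $\alpha$ \emph{tight} if it lies in a fixed finite set for a set of times $n$ of lower density greater than $\frac12$.

Suppose that two classes $\alpha\ne\alpha'$ are tight. At infinitely many times, their images give one and the same pair of classes in standard coordinates. Represent this pair by arcs in minimal position. Their union $G$ has a bounded complementary component containing some $z\in X$, since otherwise the arcs would be isotopic.

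The braid between two of these times is represented by a homeomorphism fixing $G$ pointwise. By Alexander's trick, this homeomorphism is isotopic to the identity relative to $G$. For that isotopy, the ends of the arcs have linking number $0$ with each other and with $z$, since $z$ stays in a disc disjoint from $G$. By (F4), the pairs $(x_1,x_2)$ and $(x_1,z)$ have the same linking number in this braid. Letting the second time go to infinity gives $\Lk(x_1,x_2)=p(z)\le\theta$, a contradiction.

So there is at most one tight class. When it exists, we denote it by $\gamma(x_1,x_2)$. It depends measurably on the pair, and $\gamma(f(x_1),f(x_2))=f(\gamma(x_1,x_2))$.

\smallskip
\emph{Step 3: there is $y\in\Fix(f)\setminus X$ with $\Lk(y,z)=p(z)$ for all $z\in X$.}
Let $(x',x)$ be distributed according to an ergodic component of $\mu\otimes\mu$ carried by $F$. For $n\ge1$, consider the configuration $Q\cup X$, where $Q=\{x',x,f(x),\dots,f^n(x)\}$. The fast pairs connect all the points of $Q$.

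Let $Y$ be the piece with the smallest outer disc $\Delta$ containing $Q$. Some fast pair of $Q$ is split between two holes of $Y$. So $P_Y$ is slow, and all pairs in different holes of $Y$ are fast, by lemma~\ref{l.pieces}. No point of $X$ forms a fast pair with a point of $Q$. Hence $\Delta\cap X=\emptyset$.

The arcs in $\Delta$ between two points of $Q$ define an invariant class, which is tight by Birkhoff's theorem. For fast pairs, this class is therefore $\gamma$. Since $\Delta$ is a disc, we obtain the following identity between homotopy classes of paths in $\RR^2\setminus X$:
\begin{equation}\label{e.chain}
\gamma(x',x)\cdot\gamma(x,f(x))\cdots\gamma(f^{n-1}(x),f^n(x))=\gamma(x',f^n(x)).
\end{equation}
It holds for almost every $(x',x)\in F$ and every $n$ such that $(x',f^n(x))\in F$.

Fix a typical $x'$ such that $E=\{x:(x',x)\in F\}$ has positive measure. Lift $x'$ to the universal cover of $\RR^2\setminus X$. For $x\in E$, let $s(x)$ be the end of the lift of $\gamma(x',x)$. Let $\wt f_x$ be the lift of $f$ which sends $s(x)$ to the end of the lift of $\gamma(x,f(x))$ starting at $s(x)$. By \eqref{e.chain}, $\wt f_x^{\,n}(s(x))=s(f^n(x))$ whenever $f^n(x)\in E$.

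Apply Poincar\'e recurrence to the preimages under $s$ of a countable base of open sets. It shows that $s(x)$ is recurrent for $\wt f_x$, for almost every $x\in E$. Fix such an $x$. The cover is a plane, so Brouwer's theorem gives a fixed point $\wt y$ of $\wt f_x$. Let $y$ be its projection.

For $z\in X$, let $\arg_z$ be a lift of the argument of $w-z$. The function
$$\Lk_1(w,z)-\big(\arg_z(\wt f_x\wt w)-\arg_z(\wt w)\big)$$
is continuous and integer-valued, hence constant. Its value at $\wt y$ is $\Lk(y,z)$. Its average along the recurrent orbit of $s(x)$ is $p(z)$. This proves step 3.

\smallskip
\emph{Step 4: conclusion.}
Let $Z$ be the set of fixed points in the closed unit disc. The function $p$ is continuous on $Z$, because $\Lk_1$ is bounded and $\mu$ has no atom. It is integer-valued by step 3. So there is $\delta>0$ such that any $z_1,z_2\in Z$ at distance less than $\delta$ satisfy $p(z_1)=p(z_2)$.

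Decreasing $\delta$, we also have $\Lk(y,z_1)=\Lk(y,z_2)$ for every fixed point $y\ne z_1,z_2$. Indeed, these two integers differ by less than $1$. For $y$ close to $z_1$ this follows from (F2) and (F3), and otherwise from uniform continuity. At fixed points outside $Z$, the function $p$ and all linking numbers with other fixed points vanish.

Apply step 3 to a $\delta$-dense subset $X$ of $Z$. The resulting point $y$ satisfies
$$\Lk(y,z)=p(z)\qquad\text{for every }z\in\Fix(f)\setminus\{y\}.$$
Moreover, some $z'\in X$ satisfies $\Lk(y,z')=p(y)$: take $z'$ within $\delta$ of $y$ if $y\in Z$, and any $z'\in X$ otherwise.

Let $J$ be a maximal isotopy fixing $y$, $z'$ and $\infty$. By (F4), linking numbers for $J$ are obtained by subtracting $p(y)$. Every $z\in\Fix(J)\setminus\{y,\infty\}$ therefore satisfies $p(z)=\Lk(y,z)=p(y)$. So $\mu$-typical $J$-trajectories have zero speed around every point of $\Fix(J)\setminus\{\infty\}$, including $y$. This contradicts lemma~\ref{l.lecalvez}.
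\end{proof}

\begin{proof}[Proof of theorem~\ref{thm1}]
Points near the boundary have torsion $0$. Let $\rho\ne0$ be a rational number in the interior of $\cT(f)$, say $\rho>0$. By theorem~\ref{thm2}, there are a fixed point $z$ of some $f^q$ and an ergodic measure $\nu$ of $f^q$ with $\Lk(z,\nu)>\rho$.

Blow up $z$ in the closed disc. Then $f^q$ becomes an area-preserving homeomorphism of a compact annulus. For the lift given by the isotopy, it has points with rotation numbers $0$ and $q\,\Lk(z,\nu)$. By Franks's theorem \cite{Fr}, it has a periodic point $w$ with rotation number $q\rho$. If $w$ lies on the blown-up circle, then $\Tor(z)=\rho$. Otherwise $\Lk(z,w)=\rho$. In that case, proposition~\ref{p.fixed}, applied to an iterate fixing $z$ and $w$, gives a periodic point of torsion $\rho$.

Finally, $\cT(f)\ne\{0\}$ when $f$ is not the identity, by \cite[theorem 1]{BB}.
\end{proof}

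\section{Proof of theorem~\ref{thm3}}\label{s.torus}

Replacing the lift $\wt f$ by an integer translate of an iterate, we may assume that $v=0$. By \cite{Fr2}, there are three periodic orbits whose rotation vectors contain $0$ in the interior of their convex hull. By \cite{LM}, $f$ is isotopic, relative to these orbits, to a pseudo-Anosov homeomorphism $\phi$. The corresponding lift $\wt\phi$ has $0$ in the interior of its rotation set.

For such a map, \cite[lemma 5.7]{BB} provides, for every $d>0$, two periodic points of $\wt\phi$ with non-zero linking number whose trajectories stay at distance more than $d$. In that construction, one point is fixed, and the other follows the boundary of a large triangle around it. The sign of the linking number is the orientation of the triangle. Exchanging the order of two sides reverses this orientation, so both signs occur.

By Handel's shadowing theorem (\cite{Ha}; see \cite{Bo} for marked points), there is a constant $K$ such that each periodic orbit of $\wt\phi$ stays, at equal times, within distance $K$ of a periodic orbit of $\wt f$. The lifted isotopies have bounded displacement on $[0,1]$. So, for $d$ large, the two shadowing orbits have the same linking number as the original ones.

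Proposition~\ref{p.fixed}, applied to an iterate of $\wt f$, gives a periodic point of $\wt f$ whose torsion is this linking number. Its projection is a periodic point of $f$ with rotation vector $0$ and the same torsion. \qed

\end{document}
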